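\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\Derb}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\gammac}{\gamma^{\circ a}}
\newcommand{\phig}{\varphi_\gamma}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\musupp}{\mu\mathrm{supp}}
\newcommand{\spa}{\smallskip\noindent}

\begin{document}

\title{A short proof of the stratification theorem\\
for piecewise linear $\gamma$-sheaves}
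\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara and Schapira proved that a piecewise linear $\gamma$-sheaf on a real
vector space is constant on the strata of a stratification of its support by
$\gamma$-locally closed convex polytopes. We give an elementary proof, which
uses only the maps between stalks provided by the $\gamma$-topology. It needs
neither the involutivity theorem, nor subanalytic geometry, nor resolutions of
persistence modules, and the cone $\gamma$ does not have to be polyhedral.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\V$ be a finite-dimensional real vector space and $\gamma\subset\V$ a
closed convex proper cone with interior points. In~\cite{KS18}, Kashiwara and
Schapira model multi-parameter persistent homology by $\gamma$-sheaves, the
objects of the derived category of sheaves on $\V$ with microsupport in
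$\V\times\gammac$. In dimension one, constructible $\gamma$-sheaves decompose
into barcodes. In higher dimension they do not, and the theorem to which their
paper leads, \cite[Th.~3.17]{KS18}, offers a substitute: if $\gamma$ is
polyhedral, the support of a piecewise linear $\gamma$-sheaf has a
stratification by $\gamma$-locally closed convex polytopes on each of which the
sheaf is constant. Our purpose is to give a short proof of this theorem.

The original proof has two substantial steps. The first shows that the singular
locus has pure codimension one, and rests on the involutivity of the
microsupport. The second shows that the sheaf is constant on $x-\gamma$ near any
point $x$, and rests on the curve selection lemma and on a bound for the
microsupport of an inverse image. These are then combined with a study of
$\gamma$-flat sets. The theorem is taken up again in~\cite{KS21}. Another route
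is due to Miller~\cite{Mi23}, who treats compactly supported sheaves, in the
subanalytic as well as in the piecewise linear setting, by means of his syzygy
theorem for complexes of modules over posets~\cite{Mi20}. We only consider the
piecewise linear setting.

\medskip
The argument is organized as follows.
\begin{enumerate}[(a)]
\item
In \S\,\ref{sec:gamma} we pass to the $\gamma$-topology, where a sheaf $F$ comes
with maps $F_x\to F_y$ for $y\in x+\gamma$, and we note three simple properties
of these maps. This passage is the cut-off lemma of~\cite{KS90}, with which both
earlier approaches also begin. It has nothing to do with constructibility, and it
is the only microlocal result that we quote.
\item
In \S\,\ref{sec:PL} we show that a hyperplane parallel to a vector of
$\Int(\gamma)$ is a removable singularity. The reason is that one can zigzag
across such a hyperplane while always moving in directions of $\gamma$. These
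hyperplanes can therefore be erased one at a time, so that strata of higher
codimension never have to be examined. The remaining hyperplanes cut out the
required polytopes.
\end{enumerate}

Several ingredients are borrowed. The general plan (reduce to bounded pieces,
discard superfluous hyperplanes, pass from open chambers to half-open ones) is
that of~\cite{KS18}, and Lemma~\ref{le:cell} below is a special case of
Theorem~3.14 there, with a new proof. For the view of a $\gamma$-sheaf as a
semicontinuous persistence module, see \cite[\S\,1.4]{KS18}, \cite{BP21} and
\cite[\S\,3.3]{Mi23}. The algebraic step in Lemma~\ref{le:remove} is the
familiar two-out-of-six property of isomorphisms. Miller applies it to four
comparable points in the proof of \cite[Th.~4.19]{Mi20}, in order to construct
finite encodings. Here it is applied locally, along a single hyperplane, and
takes the place of the involutivity theorem.

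\section{$\gamma$-sheaves}\label{sec:gamma}

\subsection{Sheaves}

Our conventions are those of~\cite{KS90,KS18}.
\begin{itemize}
\item
We fix a field $\cor$ and write $\Derb(\cor_X)$ for the bounded derived category
of sheaves of $\cor$-vector spaces on a space $X$. The word ``sheaf'' is
reserved for objects concentrated in degree $0$.
\item
The support $\supp(F)$ of $F\in\Derb(\cor_\V)$ is the closure of
$\{x;\,F_x\not\simeq0\}$, and $\musupp(F)\subset\V\times\V^*$ is its
microsupport.
\item
An object of $\Derb(\cor_X)$ is \emph{constant} if it is isomorphic to the
inverse image $L_X$ of some $L\in\Derb(\cor)$.
\end{itemize}
We shall need the following standard fact about a non-empty locally closed
convex set $Z\subset\V$:
\begin{equation}\label{eq:convex}
\text{\emph{if $F\in\Derb(\cor_Z)$ has locally constant cohomology, then $F$ is
constant.}}
\end{equation}
Indeed, $Z$ is contractible and locally contractible, so that a locally constant
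sheaf on $Z$ is constant and has no higher cohomology. Thus
$\mathrm{R}\Gamma(Z;F)_Z\to F$ is an isomorphism when $F$ sits in one degree,
and the general case follows by truncation.

\subsection{$\gamma$-topology}

The standing hypothesis on the cone is:
\begin{equation}\label{hyp}
\text{\emph{$\gamma$ is closed and convex, $\gamma\cap(-\gamma)=\{0\}$ and
$\Int(\gamma)\neq\varnothing$.}}
\end{equation}
Set $\gammac=\{\xi\in\V^*;\,\xi\leq0\text{ on }\gamma\}$. By~\eqref{hyp}, this
cone contains a basis of $\V^*$, and each of its non-zero elements is negative
on $\Int(\gamma)$.

An open set $O\subset\V$ is \emph{$\gamma$-open} if $O+\gamma=O$. These sets
form a topology, which defines a space $\V_\gamma$ and a continuous map
$\phig\colon\V\to\V_\gamma$, the identity on points. Topological terms without
the prefix $\gamma$ refer to the usual topology.

The cut-off lemma \cite[Prop.~5.2.3]{KS90} states that if $F\in\Derb(\cor_\V)$
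satisfies $\musupp(F)\subset\V\times\gammac$, then the natural morphism
$\phig^{-1}\mathrm{R}\varphi_{\gamma*}F\to F$ is an isomorphism. As $\phig^{-1}$
is exact, for such an $F$,
\begin{equation}\label{eq:cutoff}
\text{\emph{each $H^j(F)$ is the inverse image by $\phig$ of a sheaf on
$\V_\gamma$.}}
\end{equation}

\begin{definition}
A \emph{wall} is a hyperplane $\{\xi=c\}$ with $\xi\in\gammac\setminus\{0\}$ and
$c\in\R$. Its two \emph{sides} are the $\gamma$-open set $\{\xi<c\}$ and the
complementary $\gamma$-closed set $\{\xi\geq c\}$. A \emph{$\gamma$-cell} is a
finite intersection of sides of walls.
\end{definition}

A linear form with no zero on the convex set $\Int(\gamma)$ has constant sign
there, hence belongs to $\pm\gammac$. Consequently,
\begin{equation}\label{eq:dicho}
\text{\emph{an affine hyperplane which is not a wall is parallel to a vector of
$\Int(\gamma)$.}}
\end{equation}

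\subsection{Maps between stalks}

Let $G$ be a sheaf on $\V_\gamma$ and let $F=\phig^{-1}G$, so that $F_x=G_x$ for
all $x$. Write $x\preceq y$ if $y\in x+\gamma$. Every $\gamma$-open neighborhood
of $x$ contains $x+\gamma$. Hence a germ at $x$ determines a section of $F$ over
$x+\gamma$, and we get a morphism
\[
u_x\colon (F_x)_{x+\gamma}\longrightarrow F\vert_{x+\gamma}
\]
from the constant sheaf with stalk $F_x$. Denote by
$\rho_{x,y}\colon F_x\to F_y$ the stalk of $u_x$ at $y\succeq x$. In other
words, $\rho_{x,y}(s_x)=s_y$ for any section $s$ of $G$ on a $\gamma$-open
neighborhood of $x$. Clearly $\rho_{x,x}=\mathrm{id}$, and
$\rho_{y,z}\circ\rho_{x,y}=\rho_{x,z}$ for $x\preceq y\preceq z$. We set
\[
S_x=\{y\in x+\gamma;\ \rho_{x,y}\text{ is bijective}\}.
\]

\begin{lemma}\label{le:basic}
Let $x\in\V$.
\begin{enumerate}[\rm(a)]
\item The sheaf $F$ is constant on $S_x$.
\item If $F$ is locally constant on a convex set $C\ni x$, then
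$C\cap(x+\gamma)\subset S_x$.
\item If $z$ is a limit of points $y\in S_x$ with $y\preceq z$, then $z\in S_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The morphism $u_x$ is an isomorphism on $S_x$.

\spa
(b) Let $y\in C\cap(x+\gamma)$. On the segment $[x,y]$, $u_x$ is a morphism of
constant sheaves. It is bijective at $x$, hence also at $y$.

\spa
(c) We have $x\preceq z$, and every $\gamma$-open neighborhood of $z$ contains
some $y\in S_x$ with $y\preceq z$. A germ at $z$ is represented by a section $s$
of $G$ on such a neighborhood, and then $s_z=\rho_{y,z}(s_y)$ with
$s_y\in\rho_{x,y}(F_x)$. So $\rho_{x,z}$ is surjective.

Now let $s$ be a section of $G$ on a $\gamma$-open neighborhood of $x$, with
$s_z=0$. Then $s$ vanishes on a $\gamma$-open neighborhood of $z$, so $s_y=0$
for some $y\in S_x$, whence $s_x=0$. So $\rho_{x,z}$ is injective.
\end{proof}

\section{Piecewise linear $\gamma$-sheaves}\label{sec:PL}

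We first extend local constancy across a hyperplane which is not a wall, then up
to the closed faces of a $\gamma$-cell. The theorem will follow at once.

\subsection{Two extension lemmas}

In this subsection, $F$ is still the inverse image of a sheaf on $\V_\gamma$.

\begin{lemma}\label{le:remove}
Let $U\subset\V$ be open and let $H$ be an affine hyperplane which is not a
wall. If $F$ is locally constant on $U\setminus H$, then it is locally constant
on $U$.
\end{lemma}

\begin{proof}
(i) Let $p\in U\cap H$. We may take for $U$ an open ball centered at $p$.
By~\eqref{eq:dicho}, there is $v\in\Int(\gamma)$ parallel to $H$, and we scale
it so that $p\pm2v\in U$. For a vector $w$ not parallel to $H$, consider
\[
x_1=p-2v+w,\quad x_2=p-v-w,\quad x_3=p+v+w,\quad x_4=p+2v-w.
\]
If $w$ is small enough, these points lie in $U$, and
\[
x_1\preceq x_2\preceq x_3\preceq x_4,\qquad p\in x_2+\Int(\gamma).
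\]
The points $x_1,x_3$ belong to one of the two open half-balls forming
$U\setminus H$, say $U^+$, and $x_2,x_4$ belong to the other one, $U^-$. By
Lemma~\ref{le:basic}\,(b), the composition of any two consecutive arrows in
\[
F_{x_1}\longrightarrow F_{x_2}\longrightarrow F_{x_3}\longrightarrow F_{x_4}
\]
is bijective. The middle arrow is thus surjective and injective, and it follows
that $\rho_{x_1,x_2}$ is bijective.

\spa
(ii) Set $W=U\cap(x_2+\Int(\gamma))$, an open neighborhood of $p$.
Lemma~\ref{le:basic}\,(b) gives $W\cap U^+\subset S_{x_1}$ and
$W\cap U^-\subset S_{x_2}$, while $S_{x_2}\subset S_{x_1}$ by~(i). Hence
$W\setminus H\subset S_{x_1}$. Any $z\in W$ lies in the closure of the open set
$W\cap(z-\Int(\gamma))$, and is therefore a limit of points $y\preceq z$ of
$W\setminus H$. By Lemma~\ref{le:basic}\,(c) and (a), $W\subset S_{x_1}$ and $F$
is constant on $W$.
\end{proof}

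\begin{lemma}\label{le:cell}
Let $Z$ be a $\gamma$-cell. If $F$ is locally constant on $\Int(Z)$, then
$F\vert_Z$ is locally constant.
\end{lemma}

\begin{proof}
Fix $v\in\Int(\gamma)$. The set $Z$ is given by finitely many inequalities
$\xi<c$ or $\xi\geq c$, with $\xi(v)<0$. Hence for each $z\in Z$, we have
$z-tv\in\Int(Z)$ for all small $t>0$.

Given $p\in Z$, choose $\varepsilon>0$ such that $x=p-\varepsilon v\in\Int(Z)$.
Then $W=x+\Int(\gamma)$ is an open neighborhood of $p$. If $z\in Z\cap W$, then
for small $t>0$ the point $z-tv$ belongs to $\Int(Z)\cap W$, which is contained
in $S_x$ by Lemma~\ref{le:basic}\,(b). By Lemma~\ref{le:basic}\,(c) and (a),
$Z\cap W\subset S_x$ and $F$ is constant on $Z\cap W$.
\end{proof}

\subsection{The stratification theorem}

We recall the terminology of~\cite{KS18}.

\begin{definition}
\begin{enumerate}[(a)]
\item
A \emph{convex polytope} is a finite intersection of affine half-spaces, each
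open or closed.
\item
An object $F\in\Derb(\cor_\V)$ is \emph{piecewise linear} (PL) if $\V$ is
covered by a locally finite family $\{P_i\}_{i\in I}$ of convex polytopes on
each of which $F$ is constant.
\item
A \emph{PL-$\gamma$-stratification} of a closed set $S$ is a locally finite
family $\{Z_\alpha\}_{\alpha\in A}$ of pairwise disjoint, non-empty,
$\gamma$-locally closed convex polytopes with
$S=\bigcup_{\alpha}\overline{Z_\alpha}$.
\end{enumerate}
\end{definition}

Observe that every $\gamma$-cell is a $\gamma$-locally closed convex polytope.

\begin{theorem}\label{th:main}
Assume~\eqref{hyp}. Let $F\in\Derb(\cor_\V)$ be PL, with
$\musupp(F)\subset\V\times\gammac$. Then $\supp(F)$ has a
PL-$\gamma$-stratification $\{Z_\alpha\}_{\alpha\in A}$ such that every
$F\vert_{Z_\alpha}$ is constant.
\end{theorem}

\begin{proof}
By~\eqref{eq:cutoff}, Lemmas~\ref{le:remove} and~\ref{le:cell} apply to each
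$H^j(F)$.

\spa
(i) Choose a basis $\xi_1,\dots,\xi_n$ of $\V^*$ in $\gammac$. The boxes
\[
\{x\in\V;\ m_k\leq\xi_k(x)<m_k+1\text{ for }1\leq k\leq n\},\qquad m\in\Z^n,
\]
form a locally finite partition of $\V$ into bounded $\gamma$-cells. Let $B$ be
one of them. It meets only finitely many $P_i$. A point of $B$ which lies on
none of the hyperplanes used to define these $P_i$ is interior to one of them.
Hence there is a finite set $\mathcal H$ of hyperplanes such that
\[
\text{all $H^j(F)$ are locally constant on }
\Int(B)\setminus\textstyle\bigcup_{H\in\mathcal H}H.
\]
Take $\mathcal H$ minimal with this property. Then every $H\in\mathcal H$ is a
wall. Indeed, otherwise Lemma~\ref{le:remove}, applied to
$U=\Int(B)\setminus\bigcup_{H'\in\mathcal H,\,H'\neq H}H'$, would allow us to
remove $H$ from $\mathcal H$.

\spa
(ii) Intersect $B$ with one side of each $H\in\mathcal H$, in all possible ways,
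and keep the non-empty intersections. This gives a finite partition of $B$ into
$\gamma$-cells. The interior of such a cell $Z$ lies in $\Int(B)$ and meets no
$H\in\mathcal H$. By Lemma~\ref{le:cell}, each $H^j(F)\vert_Z$ is locally
constant, and by~\eqref{eq:convex}, $F\vert_Z$ is constant.

\spa
(iii) Letting $B$ vary, we obtain a locally finite partition of $\V$ into
non-empty $\gamma$-cells on which $F$ is constant. Let
$\{Z_\alpha\}_{\alpha\in A}$ be those on which $F$ is not zero. Their union is
$\{x;\,F_x\not\simeq0\}$. Since the family is locally finite, the union of their
closures is $\supp(F)$.
\end{proof}

\begin{remark}
(i) Theorem~\ref{th:main} contains \cite[Th.~3.17]{KS18}, where one assumes in
addition that $\gamma$ is polyhedral and that the stalks of $F$ are
finite-dimensional.

\spa
(ii) The boxes serve only to make $\mathcal H$ finite. If the family
$\{P_i\}_{i\in I}$ is finite, as in the definition of PL sheaves adopted
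in~\cite{KS21}, one may take $B=\V$, and the stratification is then finite.
\end{remark}

\end{document}
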